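\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{amplification}[definition]{Amplification}

\newcommand{\db}{\bar\partial}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[A short proof of the small degree Riemann--Roch theorem]
{Curves of infinite genus\\ A short proof of the Riemann--Roch theorem for small degree}
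\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{section}{-1}

\begin{abstract}
Zakharevich proved a Riemann--Roch theorem for curves glued from compact
curves with infinitely many holes. Its main hypothesis is the compactness
of the matrix $(e^{-\lambda_{jl}})$, where $\lambda_{jl}$ is the conformal
distance between two holes.

We give a short proof. One differential inequality, applied to an operator
and to its adjoint, bounds the interaction of two holes with the sharp
constant. Each gluing is inverted by an explicit formula. The
quasi-Schottky hypothesis turns out to be unnecessary.

When infinitely many pieces have positive genus, the compatibility
hypothesis of the theorem has to be understood uniformly. We show that the
statement is false otherwise.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
Cut infinitely many holes in compact complex curves, and glue their
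boundaries in pairs. The holes may be dense, so the result need not have
any smooth point. Nevertheless, Zakharevich \cite{Z02} showed that line
bundles of finite degree on such a ``curve'' obey a Riemann--Roch theorem
if the holes are conformally far apart.

In his formulation, the boundary values of holomorphic functions form the
graph of an operator $\cC$, and the gluing conditions form the graph of an
operator $\cR$ going in the opposite direction. The task is to show that
$\cR\cC$ is compact. We keep this formulation, and replace the arguments
which control the two operators.

\subsection{The principal results}
Theorem~\ref{main} is the main theorem of \cite[\S4.10]{Z02}, together with
the index formulae it is designed to give. The proof occupies
Sections~\ref{sec2}--\ref{sec4} and uses no result of \cite{Z02}. It is
simpler in three places.
\begin{enumerate}
\item In \cite[\S4.8]{Z02} the interaction of two holes is computed for
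round disks on the sphere. The general case is reduced to this one by
repeated surgery on the curve and by cut-off functions. We observe instead
that $\partial\db^{-1}$ and its adjoint produce holomorphic and
antiholomorphic forms, and that such forms lose a factor $e^{-\lambda}$
across an annulus of length $\lambda$. This treats all shapes and genera
at once, and gives the constant $1$ suggested at the end of that section
(Proposition~\ref{block}).
\item We measure boundary values by the Dirichlet integral inside the
hole. The decomposition theorems of \cite[\S2]{Z02} then reduce to the
existence of an explicit right inverse (Lemma~\ref{dec}).
\item We invert a gluing by solving one $\db$-equation on the compact
curve produced by this gluing alone (Proposition~\ref{glue}). The estimate
does not involve the gluing diffeomorphism, so the quasi-Schottky
hypothesis disappears.
\end{enumerate}
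The index is then that of a block-diagonal operator plus a compact one. We
also prove a density statement (Lemma~\ref{dense}) which is used tacitly
in \cite[\S4.3]{Z02}. It is needed only to pass from boundary values to
the operator $\db$.

One hypothesis needs a comment. The theorem of \cite{Z02} asks that the
excess spaces be \emph{compatible} with each gluing. If all but finitely
many pieces are rational, in particular if there are finitely many pieces,
we need nothing more. Otherwise we ask that compatibility be
\emph{uniform}. This amounts to one of the bounds which
\cite[\S1.1]{Z02} announces as usually assumed, but which is absent from
the statement of the theorem. The appendix shows that uniformity is
necessary for the index formula, and that without it the statement is
false.

Section~\ref{sec5} treats the amplifications of
\cite[\S\S5.4--5.6]{Z02}. We recover them for Schottky gluings, and in
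somewhat more restrictive forms for general ones.

\subsection{Historic remarks}
Other theories of curves of infinite genus are due to McKean and
Trubowitz \cite{MT} and to Feldman, Kn\"orrer and Trubowitz \cite{FKT};
see \cite{Me} for a Riemann--Roch theorem in the latter setting. The
precursor of \cite{Z02} is \cite{Z97}. We know of no other proof of the
theorem considered here. The division of the problem into a local part and
a compact part, the block matrix argument, and the use of the curves
$\wt C_p$ below all come from \cite{Z02}, where the symmetry of
$\partial\db^{-1}$ in genus $0$ is also noted.

The blocks of $\partial\db^{-1}$ are variants of the Schiffer operators
\cite{BS}. For finitely many holes bounded by quasicircles, Radnell,
Schippers, Shirazi and Staubach \cite{RSS,SS,SSS} developed adjoint
identities for them, decompositions akin to Lemma~\ref{dec}, and the
comparison of Dirichlet integrals on the two sides of a curve (compare
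Lemma~\ref{sides}). Lemma~\ref{decay} is classical. It is the energy decay
argument familiar from Morrey \cite{Mo}; for its version for areas see
Carleman \cite{Ca} and \cite[Appendix~B]{Mi}.

\section{Preliminaries}

\subsection{Notations}\label{notations}
A \emph{curve} is a compact connected Riemann surface. For a $1$-form
$\eta$ put $\|\eta\|_S^2=\int_S\eta\wedge *\bar\eta$. Let $\Omega(S)$ be
the space of square-integrable $(0,1)$-forms on $S$, extended by zero when
convenient. Let $H(S)$ be the Sobolev space $H^1(S)$ modulo constants,
with the norm $\|dF\|_S$. Infinite direct sums are Hilbert sums. An
\emph{annulus of length} $\lambda$ is an open set conformally equivalent
to the cylinder $(0,\lambda)\times\mathbb R/2\pi\mathbb Z$.

Besides textbook analysis (traces, the Dirichlet principle, the theorems
of Weyl, Rellich and Montel, stability of the index), we use three facts.
\begin{enumerate}
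\item On a curve of genus $g$ one has $\|\partial F\|=\|\db F\|$, and
$\Img\db$ is the orthogonal complement of the $g$-dimensional space of
antiholomorphic forms. On $H^1$-sections of a holomorphic line bundle of
degree $n$, the operator $\db$ is Fredholm of index $n+1-g$.
\item Gluing two compact bordered Riemann surfaces by an
orientation-reversing diffeomorphism of their boundary circles gives a
curve in which both are smoothly and conformally embedded
\cite[\S2.2.4]{Te}. The definitions of \cite{Z02} already rely on this.
\item (\emph{Exchange}.) Let $a$, $b$ be bounded surjections defined on a
Hilbert space $V$. If one of $a|_{\Ker b}$, $b|_{\Ker a}$ is Fredholm, so
is the other, with the same index. Indeed, both have kernel
$\Ker a\cap\Ker b$ and cokernel $V/(\Ker a+\Ker b)$.
\end{enumerate}

\subsection{The gluing data}
An \emph{excess space} on a curve is a complement $E$ to $\Img\db$ in
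$\Omega$. Let $Q$ be the projector onto $E$ along $\Img\db$, and put
\[
G=\db^{-1}(1-Q),\qquad \Delta(E)=\|1-Q\|.
\]
Thus $G\db=1$, $GE=0$, $\db G=1-Q$, and $\|\partial G\|=\Delta(E)$. On a
rational curve $E=0$ and $\Delta(E)=1$.

Consider curves $C_k$, $k\in K$, with closed subsets $D_k$ and excess
spaces $E_k\subset\Omega(D_k)$. The components $R_j$, $j\in J$, of the
sets $C_k\smallsetminus D_k$ are the \emph{holes}. They have disjoint
closures and smooth connected boundaries $\gamma_j$. Let $O_j$ be the
complement of $R_j$ in its curve, and orient $\gamma_j$ as $\partial O_j$.

The set $J$ is divided into pairs $p=\{j,j'\}$. Each pair carries mutually
inverse orientation-reversing diffeomorphisms
$\varphi_j\colon\gamma_j\to\gamma_{j'}$ and $\varphi_{j'}$, and smooth
functions $\psi_j$, $\psi_{j'}$ on $\gamma_j$, $\gamma_{j'}$ with
$\psi_j\cdot\varphi_j^*\psi_{j'}=1$. These functions are constant except
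for finitely many pairs, which we call \emph{exceptional}.

Let $\wt C_p$ be the curve glued from $O_j\sqcup O_{j'}$ by $\varphi_j$.
Let $\wt E_p\subset\Omega(\wt C_p)$ be the direct sum of the excess spaces
carried by its two halves.

\begin{definition}\label{moderate}
Call the gluing data \emph{moderate} if
\begin{enumerate}
\item $\sup_k\Delta(E_k)<\infty$;
\item they are \emph{bounded}: $\sup_j\max|\psi_j|<\infty$;
\item they are \emph{quasi-circular}: for some $M$, every holomorphic
$u\in H(R_j)$ extends to a function $F$ on the ambient curve with
$\|dF\|\le M\|du\|_{R_j}$;
\item they are \emph{compatible}: each $\wt E_p$ is an excess space on
$\wt C_p$.
\end{enumerate}
Put $\wt\Delta_p=\Delta(\wt E_p)$, and let $\wt G_p$ be the corresponding
operator $G$. Compatibility is \emph{uniform} if
$\sup_p\wt\Delta_p<\infty$.
\end{definition}

These four conditions are hypotheses of the theorem in \cite{Z02}. We
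assume them unless stated otherwise. The constants implied by $\lesssim$
depend only on the bounds in (1)--(3). Comparing $\dim\wt E_p$ with the
genus of $\wt C_p$ shows that the holes are disks.

\begin{definition}
A \emph{collar} of $R_j$ is an annulus $S$, disjoint from $\bar R_j$, such
that $\bar R_j\cup S$ is an open disk on which the excess space vanishes.
For two holes on one curve, the \emph{conformal distance} $\lambda_{jl}$
is the supremum of the lengths of those collars of either hole which miss
the other hole; it is $0$ if there are none. Let
$\Lambda=(e^{-\lambda_{jl}})$, with zero entries on the diagonal and for
holes on different curves.
\end{definition}

The cylinders which define the conformal distance in \cite[\S4.8]{Z02} are
such collars.

\subsection{The two operators}
Put $H=\bigoplus H(C_k)$, $E=\bigoplus E_k$, $D=\coprod D_k$ and
$R=\bigcup R_j$. The operators $Q$ and $G$ act curve by curve, and are
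bounded.

Identify $X_j=H^{1/2}(\gamma_j)/\mathrm{const}$ with the space of harmonic
functions in $H(R_j)$, and put $|u|=\|du\|_{R_j}$. By the Dirichlet
principle, the traces $\beta_j$ form a contraction
$\beta\colon H\to W=\bigoplus X_j$.

Let $H_D\subset H$ consist of the functions which are harmonic in every
hole. It is the orthogonal complement of the test functions supported in
$R$, so it is the generalized Sobolev space of $D$ from \cite{Z02}, modulo
constants. Projecting $F\in H$ to $H_D$ changes neither $\beta F$ nor
$\db F|_D$. Hence the operator
\[
\db_E\colon H_D\to\Omega(D)/E,\qquad F\mapsto\db F|_D,
\]
is onto: apply $G$, then project. Its kernel $\cH$ is the space of
Sobolev-holomorphic functions.

Let $L_p\subset W_p=X_j\oplus X_{j'}$ consist of the classes of pairs with
$u_j=\psi_j\cdot\varphi_j^*u_{j'}$. It is closed, and
$W_p/L_p\simeq H^{1/2}(\gamma_j)/\langle1,\psi_j\rangle$. Put
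$L=\bigoplus L_p$, and let $\pi\colon W\to W/L$ be the quotient map. The
\emph{mismatch} is
\[
m=\pi\beta\colon H_D\to W/L.
\]
Its kernel is the space of global sections of the glued bundle, with
mismatches in $\langle1,\psi_j\rangle$ allowed. The \emph{Riemann--Roch
theorem} asserts that $m|_{\cH}$ and $\db_E|_{\Ker m}$ are Fredholm of
index
\[
d=\sum_{p\ \mathrm{exceptional}}(\ind\psi_j+1),
\]
where $\ind$ is the winding number.

\section{Sobolev-holomorphic functions}\label{sec2}

\subsection{Decomposition}
Let $A_j\subset\Omega(R_j)$ consist of the antiholomorphic forms, and put
$A=\bigoplus A_j$. Let $X_j^+\subset X_j$ consist of the functions
holomorphic in $R_j$. Let $X_j^-$ consist of the traces of those
$f\in H(O_j)$ for which $\db f\in E$. Put $W^\pm=\bigoplus X_j^\pm$ and
$W_p^\pm=X_j^\pm\oplus X_{j'}^\pm$. Write
\[
\beta G|_A=B+N,\qquad B=\bigoplus_j\beta_jG|_{A_j},
\]
so that $N$ consists of the off-diagonal blocks $N_{jl}=\beta_jG|_{A_l}$.

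\begin{lemma}\label{dec}
The operators $G\colon A\to\cH$ and $B\colon A\to W^-$ are isomorphisms,
$W=W^+\oplus W^-$ topologically, and $NA\subset W^+$.
\end{lemma}

\begin{proof}
A function $F$ is harmonic in $R_j$ exactly when $\db F|_{R_j}\in A_j$.
So $\cH=\{F\in H\mid\db F\in A\oplus E\}$, and $F\mapsto\db F|_R$ is
inverse to $G|_A$. The same statement for the single hole $R_j$ gives
$X_j^-=\beta_jGA_j$. Finally, the contraction $\db\colon W\to A$ has
kernel $W^+$, and both $B$ and $\beta G|_A$ are bounded right inverses of
it.
\end{proof}

Thus $\beta\cH$ is the graph of $\cC=NB^{-1}\colon W^-\to W^+$.

\begin{remark}
The square of the ``$+$-skewed'' norm of $u=u_++B\alpha\in X_j$ in
\cite{Z02} is $|u_+|^2+\|\db G\alpha\|^2$. By the lemma, this norm is
equivalent to ours uniformly in $j$.
\end{remark}

\subsection{Interaction of two holes}

\begin{lemma}\label{decay}
Let an annulus $S$ of length $\lambda$ separate a curve, and let $U$ be
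one of the two components of its complement. If $V$ is harmonic on
$U\cup S$, then $\|dV\|_U\le e^{-\lambda}\|dV\|_{U\cup S}$.
\end{lemma}

\begin{proof}
Take coordinates $(t,\theta)$ on $S$, with $U$ at the end $t=0$. Let
$a(t)$ be the Dirichlet integral of $V$ over the part of $U\cup S$ cut off
by the circle at height $t$, and let $c$ be the mean of $V$ on this
circle. Green's formula and Wirtinger's inequality give
\[
a(t)=\int\overline{(V-c)}\,V_t\,d\theta
\le\frac12\int\bigl(|V_\theta|^2+|V_t|^2\bigr)\,d\theta=\frac12a'(t).
\]
Hence $e^{-2t}a(t)$ does not decrease.
\end{proof}

\begin{proposition}\label{block}
Let $R_j\ne R_l$ lie on $C_k$, and put $T=\partial G$. The operator
$\alpha\mapsto T\alpha|_{R_j}$ on $\Omega(R_l)$ is compact, and its norm
is at most $\Delta(E_k)e^{-\lambda_{jl}}$.
\end{proposition}

\begin{proof}
Recall that $\|T\|=\|T^*\|=\Delta(E_k)$ on $C_k$. The form $T\alpha$ is
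holomorphic on any open set where $\alpha$ and $E_k$ vanish. If $\eta$ is
a $(1,0)$-form supported in $R_j$, then $T^*\eta$ is antiholomorphic
outside $\bar R_j$. Indeed, for a test function $\chi$ supported there,
\[
\langle\db\chi,T^*\eta\rangle=\langle\partial\chi,\eta\rangle=0.
\]
So the adjoint operator $\eta\mapsto T^*\eta|_{R_l}$ is compact by
Montel's theorem.

Given a collar $S$ of $R_j$ missing $R_l$, apply Lemma~\ref{decay} to a
primitive of $T\alpha$ on the disk $\bar R_j\cup S$. Given a collar $S$ of
$R_l$ missing $R_j$, apply it to a primitive of $T^*\eta$ on
$\bar R_l\cup S$.
\end{proof}

\begin{corollary}\label{compact}
If $\Lambda$ is compact in $l_2(J)$, then $N$ and $\cC$ are compact.
\end{corollary}

\begin{proof}
For $\alpha\in A_l$ and $j\ne l$, the function $G\alpha$ is holomorphic in
$R_j$, so $|N_{jl}\alpha|=\|T\alpha\|_{R_j}$. Thus $N_{jl}$ is compact,
and $\|N_{jl}\|\lesssim\Lambda_{jl}$. The norm of a block operator is at
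most the norm of any matrix which dominates the norms of its blocks. So
deleting from $N$ the blocks with $j,l$ in a finite set $I$ leaves an
operator of norm $\lesssim\|\Lambda-1_I\Lambda1_I\|$. This tends to $0$ as
$I$ grows.
\end{proof}

\section{Gluing one pair of boundaries}\label{sec3}

\subsection{The two sides of a boundary}

\begin{lemma}\label{sides}
Every $u\in X_j$ extends to a function $F$ on the ambient curve with
$\|dF\|\lesssim|u|$. Every $f\in H(O_j)$ satisfies
$|\beta_jf|\lesssim\|df\|_{O_j}$.
\end{lemma}

\begin{proof}
In the disk $R_j$, the function $u$ is an orthogonal sum of a holomorphic
function and the conjugate of one. Extend both by quasi-circularity.

For the second claim put $u=\beta_jf$, and define $v\in X_j$ by
$dv=*d\bar u$. Then $|v|=|u|$. Extend $v$ to $V$ by the first claim. By
Stokes' formula,
\[
|u|^2=\int_{R_j}du\wedge dv=-\int_{O_j}df\wedge dV
\lesssim\|df\|_{O_j}\,|u|.\qedhere
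\]
\end{proof}

\subsection{Constant gluing functions}

\begin{proposition}\label{glue}
If $p$ is not exceptional, then $W_p=L_p\oplus W_p^-$. The projector $P_p$
onto $L_p$ along $W_p^-$ has norm $\lesssim\wt\Delta_p$.
\end{proposition}

\begin{proof}
The numbers $\psi_j^{\pm1}$ are bounded. Multiplying the second component
of $W_p$ by $\psi_j$ preserves $W_p^-$, and reduces us to $\psi_j=1$. Then
$L_p$ consists of the traces of functions on $\wt C_p$.

Extend $w\in W_p$ to a function $f$ on $O_j\sqcup O_{j'}$ with
$\|df\|\lesssim|w|$. Regard $\db f$, computed on each half, as an element
of $\Omega(\wt C_p)$, and put
\[
h=\wt G_p\db f.
\]
Then $\beta h\in L_p$. Also $\db(f-h)\in\wt E_p$, so $w-\beta h\in W_p^-$.
By Lemma~\ref{sides}, $|\beta h|\lesssim\|dh\|\lesssim\wt\Delta_p|w|$.

An element of $L_p\cap W_p^-$ is the trace of a function $h$ on $\wt C_p$
with $\db h\in\wt E_p$. By compatibility, $h$ is constant.
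\end{proof}

\begin{lemma}\label{auto}
If all but finitely many $C_k$ are rational, then compatibility is
uniform.
\end{lemma}

\begin{proof}
Here $Q$ has finite rank, so the norms $\varepsilon_j$ of its restrictions
to the mutually orthogonal spaces $\Omega(R_j)$ are square-summable.

Write $\eta\in\Omega(\wt C_p)$ as $\db h+e_j+e_{j'}$ with
$e_j+e_{j'}\in\wt E_p$, and continue $h|_{O_j}$ harmonically into $R_j$.
The $\db$-derivative of the continuation is $\eta|_{O_j}-e_j+\alpha$,
where $\alpha\in A_j$, and $\|\alpha\|\lesssim\|\db h\|$ by
Lemma~\ref{sides}. Since $Q$ kills this derivative,
$e_j=Q(\eta|_{O_j})+Q\alpha$. The same holds for $j'$, so
\[
\|\db h\|\le\|\eta\|+\|e_j\|+\|e_{j'}\|
\lesssim\|\eta\|+(\varepsilon_j+\varepsilon_{j'})\|\db h\|.
\]
For all but finitely many $p$, the last term can be absorbed into the
left-hand side. This gives $\wt\Delta_p\lesssim1$.
\end{proof}

\subsection{Exceptional pairs}

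\begin{proposition}\label{exc}
If $p$ is exceptional, then $\pi\colon W_p^-\to W_p/L_p$ is Fredholm of
index $\ind\psi_j+1$.
\end{proposition}

\begin{proof}
Let $n=\ind\psi_j$, and let $z$ be a coordinate centered at an interior
point $x$ of $O_j$. Extend $\psi_j$ to a smooth nowhere zero function
$\Psi$ on $O_j\smallsetminus\{x\}$ which equals $z^n$ near $x$. Put
$\Psi=1$ on $O_{j'}$.

Let $\Gamma$ consist of the $H^1$-functions on $O_j\sqcup O_{j'}$ whose
traces satisfy $u_j=\psi_j\cdot\varphi_j^*u_{j'}$. Division by $\Psi$
identifies $\Gamma$ with the $H^1$-sections of $\mathcal O(nx)$ on
$\wt C_p$, and turns $\db$ into $\db+\Psi^{-1}\db\Psi$. The added
coefficient is bounded, so the perturbation is compact by Rellich's
theorem. Therefore $\db$ has index $n+1-g(\wt C_p)$ on $\Gamma$, and index
$n+1$ as an operator from $\Gamma$ to $\Omega(\wt C_p)/\wt E_p$.

Now apply the exchange of Section~\ref{notations} to two surjections
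defined on $H(O_j)\oplus H(O_{j'})$, namely $\pi\beta$ and $\db$ modulo
$\wt E_p$. The kernel of the first is isomorphic to $\Gamma$, since
$\Gamma$ contains no locally constant function except $0$. The trace
identifies the kernel of the second with $W_p^-$.
\end{proof}

For non-exceptional $p$, the space $L_p$ is the graph of
$\cR_p=P_p-1\colon W_p^+\to W_p^-$. For exceptional $p$, the projection
$L_p\to W_p^+$ is Fredholm by exchange. So $L_p$ differs from the graph of
some bounded $\cR_p\colon W_p^+\to W_p^-$ by finite-dimensional spaces.
Put $\cR=\bigoplus\cR_p$; it is well defined up to an operator of finite
rank.

\section{Riemann--Roch theorem}\label{sec4}

\subsection{Density of boundary values}
The following lemma is used only for the assertion about $\db_E$ in
Theorem~\ref{main}.

\begin{lemma}\label{dense}
If $\Lambda$ is bounded in $l_2(J)$, then $\beta H_D=\beta H$ is dense in
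$W$.
\end{lemma}

\begin{proof}
Fix $j$ and a smooth function $F$ on the curve containing $R_j$. Let $g$
be a Green function of $O_j$. Put $\chi=e^{-g}$ on $O_j$ and $\chi=1$ on
$R_j$. Then $\beta_j(\chi^nF)=\beta_jF$, while
$\|d(\chi^nF)\|_{R_l}\to0$ as $n\to\infty$ for every other hole $R_l$ on
this curve. The rows of $\Lambda$ lie in $l_2$. By dominated convergence,
it is therefore enough to show that
$\|d\chi^n\|_{R_l}\lesssim e^{-\lambda_{jl}}$ for all $n$ and all but
finitely many $l$.

All but finitely many $R_l$ have a collar $S$ which misses $R_j$ and has
length $\lambda\ge\max(2,\lambda_{jl}-1)$. To see this, note that
$\lambda_{jl}\to\infty$. On a rational curve, take the whole annulus
between the two holes. On a curve of positive genus, the collars of $R_j$
have bounded length, by Lemma~\ref{decay} applied to a primitive of a
non-zero holomorphic form; so the long collars belong to $R_l$.

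On the disk $\bar R_l\cup S$ we have $\chi^n=|f|$, with $f$ holomorphic
and $|f|\le1$. Use the notation of Lemma~\ref{decay} with $V=f$. Cauchy's
estimate gives $|f_t|\le1$ at $t=\lambda-1$, so
$a(\lambda-1)=\int\bar ff_t\,d\theta\le2\pi$. Hence
$\|d\chi^n\|_{R_l}^2\le\|df\|_{R_l}^2\le2\pi e^{-2(\lambda-1)}$.
\end{proof}

\subsection{The theorem}
Following \cite{Z02}, say that the data satisfy the \emph{strong
Riemann--Roch condition} if $\cR\cC$ is everywhere defined and compact.

\begin{theorem}\label{main}
Consider moderate gluing data for which $\Lambda$ is a compact operator in
$l_2(J)$. Suppose that all but finitely many $C_k$ are rational or, more
generally, that compatibility is uniform. Then $\cR$ is bounded and $\cC$
is compact, so the strong Riemann--Roch condition holds. Moreover,
$m|_{\cH}$ and $\db_E|_{\Ker m}$ are Fredholm of index $d$.
\end{theorem}

\begin{proof}
By Lemma~\ref{auto} and Proposition~\ref{glue}, the projectors $P_p$ are
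uniformly bounded, so $\cR$ is bounded. By Corollary~\ref{compact}, $N$
and $\cC$ are compact.

The isomorphism $G\colon A\to\cH$ turns $m|_{\cH}$ into $\pi B+\pi N$. The
operator $\pi|_{W^-}$ is the direct sum of the operators
$W_p^-\to W_p/L_p$. The non-exceptional ones have uniformly bounded
inverses, induced by $1-P_p$. The others are Fredholm of total index $d$
by Proposition~\ref{exc}. So $\pi B$, and with it $m|_{\cH}$, is Fredholm
of index $d$.

In particular, the image of $m$ has finite codimension, hence is closed.
By Lemma~\ref{dense}, $m$ is onto. Exchange of $m$ and $\db_E$ gives the
last assertion.
\end{proof}

\begin{remark}
The third form of the theorem in \cite[\S4.3]{Z02} says that $\beta\cH$
and $L$ are quasi-complementary of excess $d$. This restates the assertion
about $m|_{\cH}$, since $\beta$ maps $\cH$ isomorphically onto the graph
of $\cC$.
\end{remark}

\section{Amplifications}\label{sec5}

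The data are \emph{Schottky} if each $\varphi_j$ extends to an isomorphism
of the ambient curves. These curves are then rational, and $\varphi_j^*$
interchanges the spaces $X^+$ and $X^-$.

\subsection{Unbounded gluing data}

\begin{amplification}
Drop the bounds on $\psi_j$ and $\wt\Delta_p$, and put
$w_j=\wt\Delta_p(1+\max|\psi_{j'}|)$ for $j\in p$. If the matrix
$(w_j\Lambda_{jl})$ is compact, then the strong Riemann--Roch condition
holds. For Schottky data one may take $w_j=\max|\psi_{j'}|$.
\end{amplification}

\begin{proof}
For non-exceptional pairs, the rescaling in Proposition~\ref{glue} gives
$\|\cR|_{X_j^+}\|\lesssim w_j$. In the Schottky case
$\cR|_{X_j^+}=\psi_{j'}\varphi_{j'}^*$, which gives the smaller weight.
Thus $\cR w^{-1}$ is bounded, where $w$ is the diagonal operator of
weights. The operator $wN$ is compact by the proof of
Corollary~\ref{compact}.
\end{proof}

\subsection{Holes of arbitrary shape}
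Put $|u|_*=\min\{\|dF\|\mid\beta_jF=u\}$ for $u\in X_j$. Then
$|u|\le|u|_*$, and Lemma~\ref{dec} holds for each single hole in this
norm, with uniform bounds. Hence $|\cdot|_*$ is uniformly equivalent to
the embedding norm of \cite{Z02}. The data are \emph{quasi-Schottky} if
the operators $\varphi_j^*$ are uniformly bounded in these norms.

\begin{amplification}
Drop quasi-circularity, and use the norms $|\cdot|_*$. If $\Lambda$ is
compact, so is $\cC$. Hence the strong Riemann--Roch condition holds
whenever $\cR$ is bounded, in particular for bounded Schottky data.
\end{amplification}

\begin{proof}
The minimizers in the definition of $|\cdot|_*$ are the functions harmonic
off $\gamma_j$. So $|N_{jl}\alpha|_*$ is the supremum, over such functions
$V$ with $\|dV\|=1$, of the modulus of
\[
\langle dG\alpha,dV\rangle=2\langle(1-Q)\alpha,\db V\rangle
=2\langle\alpha,(1-Q)^*\db V\rangle.
\]
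Given a collar of $R_j$ missing $R_l$, the form $(1-Q)\alpha$ is supported
beyond it, and Lemma~\ref{decay} applies to $V$ on that side. Given a
collar of $R_l$ missing $R_j$, apply the lemma to a primitive of
$(1-Q)^*\db V$. This form is antiholomorphic off $\gamma_j$, because $Q^*$
takes values in $(\Img\db)^\perp$. The same fact and Montel's theorem show
that $N_{jl}$ is compact. Conclude as in Corollary~\ref{compact}.
\end{proof}

This proof applies equally to Jordan curves $\gamma_j$ of zero area. One
defines $X_j$ as the space of functions harmonic off $\gamma_j$, and
$\beta_j$ as the orthogonal projector onto it.

\begin{remark}
Without quasi-circularity, the quasi-Schottky condition does not bound
$\cR$, although \cite[\S5.5]{Z02} relies on this. Glue two copies of the
exterior of the ellipse $z=\zeta+c/\zeta$, $|\zeta|=1$, $0<c<1$, by
$z\mapsto\bar z$, with $\psi=1$. This map preserves $|\cdot|_*$. The pair
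$(1/\zeta,-1/\zeta)\in W_p^-$ has mismatch
$2\operatorname{Re}z/(1+c)$, whose norm stays bounded as $c\to1$. On the
other hand, $1/\zeta=(\bar z-cz)/(1-c^2)$ on the ellipse, so its norm
tends to infinity. Thus $\|\cR_p\|\to\infty$.
\end{remark}

\section{Appendix: uniformity of compatibility}

\subsection{Necessity}
Suppose that $\psi_j=1$. For $\eta\in\Omega(\wt C_p)$, let $f_\eta$ be the
function on $O_j\sqcup O_{j'}$ obtained by applying $G$ separately to the
two restrictions of $\eta$. By Lemma~\ref{dec}, there is $f_0$ with
$\db f_0\in\wt E_p$, $\beta f_0=(1-P_p)\beta f_\eta$ and
$\|df_0\|\lesssim|\beta f_0|$. The difference $f_\eta-f_0$ has its trace
in $L_p$, and its $\db$-derivative equals $\eta$ modulo $\wt E_p$. So it
is $\wt G_p\eta$, and
\begin{equation}\label{conv}
\|d\wt G_p\eta\|\lesssim\|\eta\|+|(1-P_p)\beta f_\eta|.
\end{equation}
After rescaling, this gives $\wt\Delta_p\lesssim\|P_p\|$ for all
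non-exceptional $p$. Together with Proposition~\ref{glue}, it shows that
compatibility is uniform exactly when $\cR$ is bounded.

\begin{proposition}\label{nec}
For moderate data with $\Lambda$ compact, $m|_{\cH}$ is Fredholm only if
compatibility is uniform.
\end{proposition}

\begin{proof}
If $\pi B+\pi N$ is Fredholm, so is $\pi B$. Its non-exceptional blocks
are invertible, so their inverses must be uniformly bounded. Thus
$\sup\|P_p\|<\infty$.
\end{proof}

\subsection{A counterexample}

\begin{example}
We construct moderate quasi-Schottky data, with $\Lambda$ compact, for
which $\cR\cC$ is unbounded. All $\psi$ equal $1$.

Take two flat tori with non-zero holomorphic forms $\omega$, $\omega'$.
Cut out small round holes $R_j$, $R_{j'}$ of equal radii, and glue the
boundaries isometrically. The curve $\wt C_p$ has genus $2$. So it carries
a holomorphic form $\sigma$ which is proportional neither to $\omega$ on
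$O_j$ nor to $\omega'$ on $O_{j'}$. Fix a small round disk $U$ in the
interior of $O_j$.

Choose $e_0\in\Omega(O_j\smallsetminus U)$ and $e_0'\in\Omega(O_{j'})$
orthogonal to $\bar\sigma$, but not to $\bar\omega$ and $\bar\omega'$
respectively. Choose $e_1$, $e_1'$ in the same spaces which span an excess
space on $\wt C_p$. For small $t>0$, the forms $(1-t)e_0+te_1$ and
$(1-t)e_0'+te_1'$ span excess spaces on the two tori, with $\Delta$
bounded independently of $t$. They are compatible for all small $t>0$,
because the determinant of their pairings with the antiholomorphic forms
on $\wt C_p$ is a polynomial in $t$ which is non-zero at $t=1$. Moreover,
\[
|\langle e,\bar\sigma\rangle|\le ct\|e\|\qquad\text{for }e\in\wt E_p,
\]
with $c$ independent of $t$.

Cut a second round hole $R_l$, concentric with $U$ and $e^n$ times
smaller, so that $\lambda_{jl}\ge n$. Put
$\alpha=\bar\sigma|_{R_l}\in A_l$, and write $\db\wt G_p\alpha=\alpha-e$.
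Pairing with $\bar\sigma$ gives $\|\alpha\|^2\le ct\|e\|$. So
$\|d\wt G_p\alpha\|\to\infty$ as $t\to0$. Here
$\beta f_\alpha=N\alpha\in W_p^+$, so \eqref{conv} shows that
$|\cR N\alpha|\to\infty$. Choose $t$ for which
$|\cR N\alpha|\ge n\|\alpha\|$.

Take one such block for each $n\ge1$. Glue its second hole to the hole
$|z-n|<8^{-n}$ of one common sphere, by a map of the form
$z\mapsto\mathrm{const}/z$ in centered coordinates. Such a gluing merely
refills the hole in the torus, so it is compatible. The resulting curve is
connected, and $\Lambda$ is Hilbert--Schmidt. The holes are round, so
reflection and a cut-off show that the data are quasi-circular. Each
$\varphi^*$ preserves $|\cdot|$, so the data are quasi-Schottky by
Lemma~\ref{sides}. However, $\cR\cC$ is unbounded. Hence $\cR$ is
unbounded too, and $m|_{\cH}$ is not Fredholm by Proposition~\ref{nec}.
\end{example}

\end{document}
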